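\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lem}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[proposition]{Example}
\newtheorem{rem}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Generic point equivalence characterizes Pisot numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\beta>1$ and $T_\beta(x)=\{\beta x\}$. Consider the piecewise linear maps of $[0,1]$ with slopes $\pm\beta^m$, intercepts in $\Q(\beta)$ and a unique absolutely continuous invariant probability measure. We prove that all of them have the same generic points as $T_\beta$ if and only if $\beta$ is a Pisot number. This removes the density hypothesis from a theorem of Akiyama, Kaneko and Kim and establishes its converse for every real $\beta$.
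\end{abstract}

\section{Introduction}

For $\beta>1$, let $T_\beta(x)=\{\beta x\}$ on $[0,1]$. Given a map $S$ of $[0,1]$ with an ergodic invariant probability measure $\nu$, a point $x$ is {\bf generic} for $\nu$ if $\frac1N\sum_{n<N}f(S^nx)\to\int f\,d\nu$ for all continuous $f$. We abbreviate ``absolutely continuous invariant probability measure'' to {\bf acip}. The map $T_\beta$ has a unique acip $\mu_\beta$, whose generic points are called {\bf $\beta$-normal}. Two systems are {\bf generic point equivalent} if their generic points are the same.

In an integer base $b$, Wall \cite{Wal} proved that multiplication by a nonzero rational preserves normality, and Maxfield \cite{Max} that $T_b$ is equivalent to $T_{b^m}$. Schweiger \cite{Sch} and Vandehey \cite{Van} treated number theoretic transformations with a common iterate. Kraaikamp and Nakada \cite{KN} found equivalent pairs without one. Akiyama, Kaneko and Kim \cite{AKK} studied the class $\cS(\beta)$ of maps $S:[0,1]\to[0,1]$ of the form
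\[
S(x)=\epsilon_i\beta^{m_i}x+b_i\quad(x\in J_i),\qquad \epsilon_i=\pm1,\quad m_i\in\N,\quad b_i\in\Q(\beta),
\]
where $J_1,\dots,J_\ell$ is any partition of $[0,1]$ into intervals and $\N=\{1,2,\dots\}$. Their main result \cite[Theorem 3.3]{AKK} says that $S$ is generic point equivalent to $T_\beta$ under two assumptions. First, $\beta$ is a {\bf Pisot number}, that is, an algebraic integer whose other conjugates lie in the open unit disc. Second, $S$ has an ergodic acip with density bounded above and away from zero.

In this article we determine what is needed in place of each assumption. For a Pisot number $\beta$ and any $S\in\cS(\beta)$, we show that $x$ is $\beta$-normal exactly when it is generic for some ergodic acip of $S$ (Theorem~\ref{thm:pisot}). Equivalence therefore holds if and only if the acip is unique. Our main result, Theorem~\ref{thm:main}, adds the converse: \emph{for every $\beta>1$ which is not a Pisot number, some $S\in\cS(\beta)$ satisfies the density assumption of \cite{AKK} but is not generic point equivalent to $T_\beta$.} The reason is a failure of Wall's theorem. For a suitable power $\gamma$ of $\beta$, we construct a number $y$ which is not $\gamma$-normal although $\{2y\}$ is.

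The Pisot condition is needed for the proof in \cite{AKK}, but no counterexample is given there, and we have found none in the literature. The normality theorems for fractal measures of Hochman and Shmerkin \cite{HS} and of Algom, Baker and Shmerkin \cite{ABS} also assume a Pisot base; going beyond such bases is raised in \cite{HS} and \cite[Problem 4.2]{Alg}. Failures of normality preservation in integer bases are described by Rauzy \cite{Rau}, Dayan, Ganguly and Weiss \cite{DGW}, and Manai \cite{Man}. They come from irrational coefficients, whereas ours comes from the base.

Section 2 gives two criteria for normality. Section 3 treats Pisot numbers by combining the first criterion with the argument of \cite{AKK}. Section 4 applies the second criterion to all other numbers. For Salem numbers we control the conjugates on the unit circle. In the remaining cases we use the dimension formula for self-similar measures without exact overlaps. For algebraic $\beta$ this formula is due to Hochman \cite{Hoc}. For transcendental $\beta$ we rely on its recent general proofs by Kittle and Kogler \cite{KK} and by OpenAI \cite{OAI}. Examples are given in Section 5.

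\section{Criteria for normality}

Let $\lambda$ be the Lebesgue measure. The density of $\mu_\beta$ is bounded above and away from zero \cite{Par}, and $(T_\beta,\mu_\beta)$ is exact, hence weakly mixing \cite{Roh}. For the other maps in $\cS(\beta)$ we use the following.

\begin{theorem}[\cite{LaY,LiY}]\label{thm:LY}
A map $S\in\cS(\beta)$ with $\ell$ branches has finitely many ergodic acips $\nu_1,\dots,\nu_r$, where $1\le r\le\ell-1$, and every acip is a convex combination of them. Each $\nu_j$ has a density of bounded variation and is equivalent to the restriction of $\lambda$ to a finite union $U_j$ of closed intervals. The $U_j$ have disjoint interiors.
\end{theorem}

Call the $S$-orbit of $x$ {\bf dominated} if there is a constant $C$ such that
\[
\limsup_{N\to\infty}\frac1N\,\mathrm{Card}\{n<N\mid S^nx\in I\}\le C\lambda(I)
\]
for every interval $I$, and hence for every finite union of intervals. Our first criterion is a form of that of Pyatetskii-Shapiro (see \cite{Pos}) in which no measure is specified in advance.

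\begin{proposition}\label{prop:dom}
Let $S\in\cS(\beta)$. The $S$-orbit of $x$ is dominated if and only if $x$ is generic for one of $\nu_1,\dots,\nu_r$.
\end{proposition}

\begin{proof}
Generic points have dominated orbits because the densities are bounded. Conversely, suppose that the orbit is dominated, and let $Z$ be the finite set of endpoints of the branches. Every weak limit of the empirical measures of the orbit is at most $C\lambda$. It gives no mass to $Z$, so it is invariant, and hence it is a convex combination of the $\nu_j$. Choose $j$ such that $\nu_j$ has positive weight in one of these limits. Then the orbit visits $U_j$ infinitely often.

By invariance of $\nu_j$, almost every point of $U_j$ is mapped into $U_j$. By continuity, $S(U_j\setminus Z)\subset U_j$. A dominated orbit is not eventually periodic, so it meets $Z$ only finitely often. It therefore stays in $U_j$ from some time on. All weak limits are then carried by $U_j$, so they all equal $\nu_j$.
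\end{proof}

For the second criterion, let $\gamma\ge1000$ be a non-integer and put $Q=\lfloor\gamma\rfloor$. The digits of $x\in[0,1)$ are $\lfloor\gamma T_\gamma^{n-1}x\rfloor$, $n\ge1$. For a word $a$ over $\{0,\dots,Q\}$, let $[a]$ be the interval of points whose digits begin with $a$. A point is $\gamma$-normal if and only if each word $a$ occurs in its digits with frequency $\mu_\gamma[a]$.

Let $1=\sum_{j\ge1}\alpha_j\gamma^{-j}$ be the greedy expansion of $1$, so that $\alpha_1=Q$. We call the words
\[
\alpha_1\cdots\alpha_{l-1}h\qquad(l\ge1,\ 0\le h<\alpha_l)
\]
{\bf primes}. This decomposition is standard; see \cite{DKS}. The intervals of the primes partition $[0,1)$, and $T_\gamma^l$ maps the interval of a prime of length $l$ affinely onto $[0,1)$. Thus the digits of a $\lambda$-random point form a sequence of independent primes, each prime of length $l$ having probability $\gamma^{-l}$. The primes of length one are $0,\dots,Q-1$, and there are at most $Q$ primes of each length.

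We call $y\in[0,1)$ a {\bf witness} for $\gamma$ if all its digits are at most $\gamma/3$ and $\{64y\}$ is $\gamma$-normal. A witness is not itself $\gamma$-normal, since it omits the digit $Q-1$.

\begin{proposition}\label{prop:cong}
Let $w_1w_2\cdots$ be a concatenation of primes, infinitely many of length one, in which every word $a$ has frequency $\mu_\gamma[a]$. Suppose that there are integers $e_n$ with
\[
0\le e_n\le16\gamma,\qquad \sum_{n\ge1}e_n\gamma^{-n}=8,\qquad w_n+e_n\equiv0\pmod{64}.
\]
Then $\gamma$ has a witness.
\end{proposition}

\begin{proof}
Consider the tails $\sum_{j\ge1}w_{n+j}\gamma^{-j}$ which start at the beginning of a prime. They lie in $[0,1]$, and those starting with a prime of length one are at most $Q/\gamma<1$. If a tail is less than $1$, then the preceding tail lies in the interval of its first prime, and is also less than $1$. Hence $(w_n)$ is the digit sequence of $x=\sum w_n\gamma^{-n}$, and $x$ is $\gamma$-normal.

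The integers $v_n=(w_n+e_n)/64$ lie in $[0,17\gamma/64]\subset[0,\gamma/3]$. They are primes of length one, so by the same argument they are the digits of $y=\sum v_n\gamma^{-n}$. Finally, $64y=8+x$.
\end{proof}

\section{Pisot slopes}

The next lemma goes back to Garsia \cite{Gar}; see also \cite[Lemma 3.1]{AKK}.

\begin{lem}\label{lem:finite}
Let $\beta$ be a Pisot number and $D\subset\Q(\beta)$ a finite set. A bounded interval contains only finitely many numbers $\sum_{j=0}^nd_j\beta^j$ with $n\ge0$ and $d_j\in D$.
\end{lem}

\begin{proof}
These numbers have a common denominator, and all their conjugates are bounded.
\end{proof}

\begin{theorem}\label{thm:pisot}
Let $\beta$ be a Pisot number.
\begin{enumerate}
\item For every $S\in\cS(\beta)$, a point is $\beta$-normal if and only if it is generic for some ergodic acip of $S$. In particular, $S$ with an ergodic acip $\nu$ is generic point equivalent to $T_\beta$ if and only if $\nu$ is its only acip.
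\item Let $p,q\in\Q(\beta)$ with $p\ne0$. Then $y\in[0,1)$ is $\beta$-normal if and only if $\{py+q\}$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $T=T_\beta$ and $M=\max m_i$. Fix $x$, and let $\sigma_k\beta^{\theta_k}$, with $\sigma_k=\pm1$, be the product of the slopes along $x,Sx,\dots,S^{k-1}x$. Then $1\le\theta_{k+1}-\theta_k\le M$. As in \cite{AKK}, the terms containing $x$ cancel in $T^{\theta_k}x-\sigma_kS^kx$. What remains is a polynomial in $\beta$ whose coefficients lie in a fixed finite subset of $\Q(\beta)$. Its modulus is at most $2$, so Lemma~\ref{lem:finite} gives a finite set $F$ with
\[
T^{\theta_k}x-\sigma_kS^kx\in F\qquad(k\ge0).
\]

If $S^kx\in I$, then $T^{\theta_k}x\in(I\cup-I)+F$, a set of measure $O(\lambda(I))$. Since $\theta_k$ is strictly increasing and at most $Mk$, domination of the $T$-orbit implies domination of the $S$-orbit.

Conversely, suppose $T^nx\in I$ and choose $k$ with $\theta_k\le n<\theta_{k+1}$. Then $\sigma_kS^kx$ lies in $\bigcup_{0\le j<M}(T^{-j}I-F)$, a finite union of intervals of measure $O(\lambda(I))$. We have $k\le n$, and each $k$ arises from at most $M$ values of $n$. So domination of the $S$-orbit implies domination of the $T$-orbit. Proposition~\ref{prop:dom} now gives the first sentence of (1). The second follows because every ergodic acip has generic points.

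For (2), Lemma~\ref{lem:finite} shows that $T^n\{py+q\}-pT^ny$ takes finitely many values. Hence one of the two orbits is dominated if and only if the other is.
\end{proof}

We claim no novelty for (2), which is included for use in Theorem~\ref{thm:main}; see \cite{Ber} for earlier work on normality in Pisot bases.

\begin{rem}
The assumption $b_i\in\Q(\beta)$ cannot be omitted. If $\alpha\in(0,1)$ is normal in base $2$, then $S(x)=\{2x+\alpha\}$ has $\lambda$ as its only acip, but it fixes the normal number $1-\alpha$.
\end{rem}

\section{Non-Pisot slopes}

We construct witnesses in two situations, which together cover all large non-Pisot powers of any $\beta$. The height of a polynomial is the largest modulus of its coefficients.

\subsection{Bases which are not roots of polynomials of small height}

Throughout this subsection we assume:
\begin{equation}\label{eq:height}
\text{$\gamma\ge1000$, and no nonzero $f\in\Z[X]$ of height at most $3\gamma$ vanishes at $\gamma$.}
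\end{equation}
In particular, $\gamma\notin\Z$. We need a special case of the exact overlaps theorem.

\begin{theorem}[{\cite[Theorem 1.1]{KK}, \cite{OAI}; \cite{Hoc} for algebraic data}]\label{thm:overlap}
Let $0<\rho<1$ and let $A\subset\R$ be finite. Suppose that $(a_1,\dots,a_n)\mapsto\sum_{j\le n}a_j\rho^j$ is injective on $A^n$ for every $n$. If $a_1,a_2,\dots$ are independent and uniform on $A$, then the law of $\sum_ja_j\rho^j$ is exact dimensional, of dimension $\min\{1,\log|A|/\log\rho^{-1}\}$.
\end{theorem}

We write $H$ for Shannon entropy, and a bar for reduction modulo $64$. We also use Marton's inequality \cite{Mar}: if $G$ is a finite set and a random element of $G^n$ has entropy at least $n\log|G|-\Delta$, then it can be coupled with a uniform element so that their expected Hamming distance is at most $\sqrt{n\Delta/2}$.

The first step is to expand a prescribed number with digits whose residues are nearly uniform on any sparse periodic set of positions. Let $K$ be the multiple of $64$ in $[2\gamma,2\gamma+64)$. Let $u_1,u_2,\dots$ be independent and uniform on $\{0,\dots,K-1\}$. Given $N\in\N$ and $s\in(3,5)$, put
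\[
Z=\sum_{j=1}^Nu_j\gamma^{N-j},\qquad Y=\lfloor Z\rfloor,\qquad t_0=s-\gamma^{-N}(Y+4).
\]
Since $(K-1)/(\gamma-1)+4/\gamma<3$, we have $0<t_0<5$. For $1\le j\le N$, define
\[
g_j=\lfloor\gamma t_{j-1}\rfloor,\qquad t_j=\{\gamma t_{j-1}\},\qquad c_j=u_j+g_j .
\]
Denote the random word $c_1\cdots c_N$ by $c(N,s)$. It satisfies
\begin{equation}\label{eq:rem}
0\le c_j\le8\gamma,\qquad \gamma^Ns-\sum_{j=1}^Nc_j\gamma^{N-j}=t_N+4-\{Z\}\in(3,5).
\end{equation}
When a subset of $\N$ indexes a word of length $N$, or its cardinality is taken, we understand that it is intersected with $[1,N]$.

\begin{lem}\label{lem:entropy}
Let $E\subset\N$ be periodic, of density at most $68/\gamma$. Then $c=c(N,s)$ satisfies
\[
H(\bar c|_E)\ge|E|\log64-o(N)
\]
as $N\to\infty$, uniformly in $s$.
\end{lem}

\begin{proof}
Let $L$ be a period of $E$, and put $X=\sum_{j\in\N\setminus E}u_j\gamma^{-j}$. Grouping the terms in blocks of length $L$ puts $X$ in the form of Theorem~\ref{thm:overlap}, with $\rho=\gamma^{-L}$. Injectivity follows from \eqref{eq:height}, because $K\le3\gamma$. As $(68/\gamma)\log(2\gamma)\le\log2$, we have
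\[
|A|\ge(2\gamma)^{(1-68/\gamma)L}\ge\gamma^L .
\]
So the law of $X$ has dimension one, and Fatou's lemma gives $H(\lfloor\gamma^NX\rfloor)\ge N\log\gamma-o(N)$.

Conditionally on $u|_E$, the variable $Y$ is a translate of $\gamma^NX$ up to a bounded error. Therefore
\[
H(Y\mid u|_E)\ge N\log\gamma-o(N),\qquad\text{while}\qquad H(Y)\le N\log\gamma+O(1).
\]
Thus the mutual information of $Y$ and $u|_E$ is $o(N)$. Now $\bar u|_E$ is uniform, and the $g_j$ are functions of $Y$. Hence
\[
H(\bar c|_E)\ge H(\bar c|_E\mid Y)=H(\bar u|_E\mid Y)\ge|E|\log64-o(N).\qedhere
\]
\end{proof}

The digits of a normal number are not uniform modulo $64$. We correct for this by adding two of these words. The second adjusts the residues at the sparse positions where the digits are constrained, and the first keeps the other residues random. The frequency of $a$ in a finite word $w$ means its number of occurrences divided by the length of $w$.

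\begin{lem}\label{lem:block}
Let $k\in\N$ and $\varepsilon>0$. There are arbitrarily large $N$ such that, for all $s,s'\in(3,5)$, there is a random triple $(c,c',w)$ of words of length $N$ with the following properties.
\begin{enumerate}
\item The words $c$ and $c'$ have the laws of $c(N,s)$ and $c(N,s')$.
\item The word $w$ is a concatenation of primes, at least one of length one, and $w_j+c_j+c'_j\equiv0\pmod{64}$ for all $j$.
\item Each word $a$ of length at most $k$ has expected frequency in $w$ within $3\varepsilon$ of $\mu_\gamma[a]$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: a periodic pattern.} Put $Q'=64\lfloor Q/64\rfloor$. Call a prime \emph{free} if it is a single letter less than $Q'$, and \emph{rigid} otherwise. Replacing the free primes of a sequence by blanks gives its \emph{pattern}. Conditionally on the pattern of a $\lambda$-random point, the blanks are filled independently and uniformly from $\{0,\dots,Q'-1\}$. By the law of large numbers, the positions covered by rigid primes almost surely have density at most
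\[
\frac{63}{\gamma}+\sum_{l\ge2}l\gamma^{1-l}\le\frac{66}{\gamma}.
\]
Almost every point is normal. So, by Fubini's theorem and bounded convergence, for almost every pattern the conditional expected frequency of each $a$ in the first $n$ digits tends to $\mu_\gamma[a]$.

We can therefore fix a finite pattern of length $n\ge k/\varepsilon$, ending at the end of a prime, with two properties. It has at most $67n/\gamma$ rigid positions, and its random filling has expected frequencies within $\varepsilon$ of $\mu_\gamma[a]$ for all $a$ of length at most $k$. Repeat this pattern periodically. Let $B\subset\N$ be the set of rigid positions, and $\tau_j$ the letter at $j\in B$. For $N$ a multiple of $n$, the random filling $w^\circ$ of the first $N$ positions has expected frequencies within $2\varepsilon$ of $\mu_\gamma[a]$. Below, $N\to\infty$ along these multiples, and all estimates are uniform in $s,s'$.

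\emph{Step 2: the rigid positions.} By Lemma~\ref{lem:entropy}, both $\bar c'|_B$ and $-\bar\tau-\bar c|_B$ have entropy at least $|B|\log64-o(N)$. Applying Marton's inequality to each, we couple them with expected Hamming distance $o(N)$. Extend this to a coupling of $c$ and $c'$ in which they are conditionally independent given $\bar c|_B$. Put $\xi=-\bar c-\bar c'$. The expected number of $j\in B$ with $\xi_j\ne\bar\tau_j$ is $o(N)$.

\emph{Step 3: the free positions.} Let $L=k\lceil\gamma\rceil$. For $0\le i<L$, let $W_i$ consist of the positive integers congruent to one of $i+1,\dots,i+k$ modulo $L$. Then $B\cup W_i$ is periodic, of density at most $68/\gamma$. Conditional independence and Lemma~\ref{lem:entropy} give
\begin{align*}
H(\xi|_{W_i\setminus B})&\ge H(\bar c|_{W_i\setminus B}\mid c',\bar c|_B)=H(\bar c|_{W_i\setminus B}\mid\bar c|_B)\\
&\ge H(\bar c|_{W_i\cup B})-|B|\log64\ge|W_i\setminus B|\log64-o(N).
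\end{align*}
For $0\le j\le N-k$, consider the restriction of $\xi$ to $\{j+1,\dots,j+k\}\setminus B$. Let $\Delta_j$ be the amount by which its entropy falls short of the maximum, and $\eta_j$ its total variation distance from the uniform law. Subadditivity of entropy gives $\sum_{j\equiv i\ (L)}\Delta_j=o(N)$ for each $i$. Summing over $i$, and using the inequalities of Pinsker and Cauchy--Schwarz, we obtain $\sum_j\eta_j=o(N)$.

\emph{Step 4: the word $w$.} Put $w_j^*=\tau_j$ for $j\in B$. For $j\notin B$, choose $w_j^*$ uniformly among the letters less than $Q'$ with residue $\xi_j$, independently given $(c,c')$. The laws of $w^*$ and $w^\circ$ on $\{j+1,\dots,j+k\}$ are within $\eta_j$ of each other. So their expected frequencies differ by $o(1)$.

Whenever a rigid prime contains a position with $\xi_j\ne\bar\tau_j$, replace each of its letters by the representative in $\{0,\dots,63\}$ of $\xi$ at that position. The new letters are primes of length one, so the resulting word $w$ satisfies (2). A rigid prime has length at most $n$, so the expected number of changed letters is $o(N)$ by Step 2. This proves (3) for large $N$.
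\end{proof}

\begin{proposition}\label{prop:height}
Every $\gamma$ satisfying \eqref{eq:height} has a witness.
\end{proposition}

\begin{proof}
Let $N_k\ge k$ be a length given by Lemma~\ref{lem:block} with $\varepsilon=1/k$. Choose $k(r)\to\infty$ so slowly that $N_{k(r)}\le r^{1/4}$ for large $r$. Start with $s=s'=4$. At the $r$-th step, draw a triple of length $N_{k(r)}$ from the lemma, and then replace $s$ and $s'$ by the remainders in \eqref{eq:rem}. Concatenation gives infinite sequences $c,c',w$. The remainders stay bounded, so $\sum c_j\gamma^{-j}=\sum c'_j\gamma^{-j}=4$.

Fix a word $a$, and let $X_r$ count its occurrences in the $r$-th block of $w$. Given the earlier blocks, the expectation of $X_r$ is $(\mu_\gamma[a]+o(1))N_{k(r)}$. Since $\sum_rN_{k(r)}^2/r^2<\infty$, the strong law for martingale differences shows that the sum of the first $r$ centred variables is almost surely $o(r)$. The block lengths tend to infinity and are $o(r)$, so block boundaries and incomplete blocks are negligible. Thus, almost surely, every word $a$ has frequency $\mu_\gamma[a]$ in $w$. Apply Proposition~\ref{prop:cong} with $e_j=c_j+c'_j$.
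\end{proof}

\subsection{Salem bases}

A {\bf Salem number} is an algebraic integer $\gamma>1$ whose other conjugates lie in the closed unit disc, at least one of them on the circle. Its conjugates are $\gamma^{\pm1},\omega_1^{\pm1},\dots,\omega_d^{\pm1}$, with $d\ge1$ and $|\omega_i|=1$. Along an orbit in $\Q(\gamma)$, the conjugates on the circle behave like a walk in $\C^d$. This viewpoint appears in Boyd \cite{Boy} and in Lindenstrauss and Schmidt \cite{LS}. We shall steer this walk by changing a set of digits of density zero.

\begin{proposition}\label{prop:salem}
Every Salem number $\gamma\ge1000$ has a witness.
\end{proposition}

\begin{proof}
The constants $C_i$, and those in $O(\cdot)$, depend only on $\gamma$. Put $\Lambda=(\gamma-1)^{-1}\Z[\gamma]$. For $\delta\in\Lambda$, let $\delta'$ be its image under $\gamma\mapsto\gamma^{-1}$, and $\delta^*\in\C^d$ the vector of its images under $\gamma\mapsto\omega_i$. The points $(\delta,\delta',\delta^*)$ form a lattice in $\R^2\times\C^d$. Its projection to $\R^2$ is dense, since no nonzero vector of the dual lattice has a vanishing component. The equidistribution theorem for cut-and-project sets (see \cite{Moo}) gives $\kappa>0$ such that, for every finite union $D$ of bounded rectangles,
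\begin{equation}\label{eq:model}
\mathrm{Card}\{\delta\in\Lambda\mid(\delta,\delta')\in D,\ |\delta^*|\le R\}=(\kappa\,\mathrm{area}(D)+o(1))R^{2d}\qquad(R\to\infty).
\end{equation}

Let $A$ be the multiple of $64$ in $[8\gamma,8\gamma+64)$, and put $\delta_0=A/(\gamma-1)-8\in\Lambda\cap[0,1)$. We shall choose integers $f_n$ so that
\[
\delta_n=\gamma\delta_{n-1}-f_n\in[-4,4]\qquad(n\ge1).
\]
Any such choice has $|f_n|\le5\gamma$, $|\delta_n'|\le C_0$ and $\sum f_n\gamma^{-n}=\delta_0$. So $e_n=A-f_n$ satisfies the first two conditions of Proposition~\ref{prop:cong}. It remains to arrange that $(f_n)$ is congruent modulo $64$ to a sequence $(w_n)$ as in that proposition.

Let $\Omega=\mathrm{diag}(\omega_1,\dots,\omega_d)$. Put $z_n=\Omega^{-n}\delta_n^*$ and $q_n=\Omega^{-n}(1,\dots,1)$. Then
\[
z_n=z_{n-1}-f_nq_n,\qquad|q_n|=\sqrt d .
\]

\emph{Step 1: steering.} We claim that there is $C_1$ with the following property. At any time $n$, for any $p\in\C^d$ and any integer $t\ge C_1(1+|z_n-p|)$, we can choose the next $t$ digits so that
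\[
\delta_{n+t}\in[0,1),\qquad|z_{n+t}-p|\le C_1 .
\]

By the choice of $f_j$, we can place $\delta_j$ in any of $[-4,-3)$, $[0,1)$ and $[3,4)$. The first option forces $f_{j+1}\le-2\gamma$, and the last forces $f_{j+1}\ge2\gamma$. So in a round of $l$ steps we can prescribe the signs of $f_{n+2},\dots,f_{n+l}$, with all their moduli at least $2\gamma$.

Let $\langle\cdot,\cdot\rangle$ be the real inner product, and write $z_n-p=r\zeta$ with $r\ge0$ and $|\zeta|=1$. The numbers $\omega_i^{\pm1}$ are distinct. Hence the average of $\langle\zeta,q_j\rangle^2$ over $l$ consecutive indices tends to $1/2$ as $l\to\infty$, uniformly in $\zeta$ and in the first index. Give $f_j$ the sign of $\langle\zeta,q_j\rangle$. For a fixed large $l$, we get
\[
\langle\zeta,z_n-z_{n+l}\rangle\ge\frac{2\gamma(l-1)}{4\sqrt d}-5\gamma\sqrt d\ge1,\qquad|z_n-z_{n+l}|\le\Gamma:=5\gamma l\sqrt d .
\]
Thus $|z_{n+l}-p|^2\le r^2-2r+\Gamma^2$. A round therefore reduces the distance to $p$ by at least $1/2$ if $r\ge\Gamma^2$, and otherwise leaves it below $\Gamma^2+\Gamma$. Repeat the rounds until between $1$ and $l$ steps remain, and use those steps to place $\delta$ in $[0,1)$. This proves the claim.

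\emph{Step 2: good words.} Fix $0<\varepsilon\le1/2$. Let $G_k$ be the set of points of $[0,1)$ whose first $k$ digits $h_1\cdots h_k$ satisfy:
\begin{enumerate}
\item[(a)] every word $a$ of length at most $1/\varepsilon$ has frequency within $\varepsilon$ of $\mu_\gamma[a]$;
\item[(b)] some prefix of length at least $(1-\varepsilon)k$ is a concatenation of primes;
\item[(c)] $|\sum_{j\le k}h_jq_j|\le\varepsilon k$.
\end{enumerate}
This is a finite union of intervals, and $\lambda(G_k)\to1$. Indeed, (a) follows from the ergodic theorem and (b) from the finite mean length of the primes. Condition (c) follows from the mean ergodic theorem, because the weakly mixing map $T_\gamma$ has none of the $\omega_i^{\pm1}$ as an eigenvalue.

Call the longest prefix in (b) the \emph{good word} of the point. If $\delta_n\in G_k$, we may take its good word as the next digits $f_j$. Then $\delta$ follows the $T_\gamma$-orbit of $\delta_n$. Since $q_{n+j}=\Omega^{-n}q_j$, the total displacement of $z$ is $O(\varepsilon k)$.

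\emph{Step 3: cycles.} Let $k\ge1/\varepsilon$ and $k'=k+\lceil C_2\varepsilon k\rceil$, with $C_2$ large. Suppose that $n$ is a multiple of $k'$, that $\delta_n\in[0,1)$, and that $|z_n-p|\le C_1$. If $\delta_n\in G_k$, copy its good word and steer towards $p$ for the rest of the next $k'$ steps. Otherwise steer towards $p$ for all $k'$ steps. By Step 1, the same conditions hold at time $n+k'$, so this \emph{cycle} can be repeated indefinitely.

If a cycle starting at $n$ copies no good word, then $\Omega^np$ lies in the closed $C_1$-neighbourhood $U$ of
\[
\{\delta^*\mid\delta\in\Lambda\cap([0,1)\setminus G_k),\ |\delta'|\le C_0\}.
\]
By \eqref{eq:model}, we can take $k$ and then $R$ so large that $U$ occupies at most a proportion $\varepsilon$ of the ball of radius $R$ about $0$. The rotation $\Omega^{k'}$ preserves volume on this ball. By Birkhoff's theorem, there is a point $p$ for which $\{j\mid\Omega^{jk'}p\in U\}$ has density at most $\varepsilon$.

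\emph{Step 4: letting $\varepsilon\to0$.} For $\varepsilon_i=1/(i+1)$, choose $k_i,k_i',U_i,p_i$ as above. Put $p_0=z_0$ and $k_0'=1$. Choose times $n_i$, divisible by $k'_{i-1}k'_i$ and with $n_{i+1}\ge2n_i$, so large that:
\begin{itemize}
\item some multiple of $k'_i$ lies between $C_1(1+C_1+|p_i-p_{i-1}|)$ and $\varepsilon_in_i$;
\item for every $t\ge n_i$, at most $2\varepsilon_it/k_i'$ multiples $n\le t$ of $k'_i$ have $\Omega^np_i\in U_i$.
\end{itemize}
Steer towards $p_0$ until time $n_1$. From time $n_i$, steer to $p_i$, using the number of steps in the first condition. Then run the cycles for $\varepsilon_i$ until time $n_{i+1}$.

For $n_i<t\le n_{i+1}$, all but $O(\varepsilon_it)$ positions of $(n_i,t]$ are covered by good words contained in this interval. Define $w_n=f_n$ inside good words. Elsewhere, let $w_n\in\{0,\dots,63\}$ be the residue of $f_n$. Then $w$ is a concatenation of primes, infinitely many of length one. The $n_i$ grow geometrically and $\varepsilon_i\to0$, so the positions outside good words have density zero. By (a) and (b), every word $a$ has frequency $\mu_\gamma[a]$ in $w$. Proposition~\ref{prop:cong} applies.
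\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:witness}
Let $\beta>1$. For all sufficiently large $m$, the number $\gamma=\beta^m$ either is a Pisot number or has a witness.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:height} and~\ref{prop:salem}, it suffices to consider those $\gamma\ge1000$ which are neither Pisot nor Salem, and which are roots of a nonzero $f\in\Z[X]$ of height at most $3\gamma$. We show that only finitely many $m$ give such a $\gamma$. We may assume that $\beta$ is algebraic.

Suppose that a complex polynomial has a root $z$ with $|z|>1$. Division by $X-z$ preserves its leading coefficient and multiplies its height by at most $(|z|-1)^{-1}$, as one sees by expanding $(X-z)^{-1}$ at $0$. So the leading coefficient $h$ of $f$ satisfies
\begin{equation}\label{eq:lead}
|h|\prod_i(|z_i|-1)\le3\gamma
\end{equation}
for any set of distinct roots $z_i$ of $f$ outside the closed unit disc.

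Taking the single root $\gamma$ gives $|h|\le3$, so $6\beta^m$ is an algebraic integer. If $\beta$ is not an algebraic integer, this holds for only finitely many $m$. If it is one, then $\gamma$ has a conjugate $\beta_1^m\ne\gamma$, where $\beta_1$ is a conjugate of $\beta$ with $|\beta_1|>1$. Now \eqref{eq:lead} gives $|\beta_1|^m-1\le3\gamma/(\gamma-1)<4$, which again bounds $m$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For a real number $\beta>1$, the following are equivalent.
\begin{enumerate}
\item $\beta$ is a Pisot number.
\item Every $S\in\cS(\beta)$ with a unique acip is generic point equivalent to $T_\beta$.
\item Every $S\in\cS(\beta)$ having an ergodic acip with density bounded above and away from zero is generic point equivalent to $T_\beta$.
\item For every $m\in\N$, a number $y\in[0,1)$ is $\beta^m$-normal if and only if $\{2y\}$ is.
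\end{enumerate}
\end{theorem}

\begin{proof}
Powers of Pisot numbers are Pisot, so Theorem~\ref{thm:pisot} shows that (1) implies (2) and (4). An ergodic acip equivalent to $\lambda$ is the only acip, so (2) implies (3).

Assume that $\beta$ is not Pisot. Then $\beta^m$ and $\beta^{m+1}$ cannot both be Pisot. Otherwise $\beta$ would be an algebraic integer, and any conjugate $\beta_1$ with $|\beta_1|\ge1$ would satisfy $\beta_1^m=\beta^m$ and $\beta_1^{m+1}=\beta^{m+1}$, hence $\beta_1=\beta$. By Theorem~\ref{thm:witness}, some $\gamma=\beta^m\ge1000$ has a witness $y$. The list $y,\{2y\},\{4y\},\dots,\{64y\}$ begins with a number which is not $\gamma$-normal and ends with one which is. So (4) fails.

Put $V=\lfloor\gamma/3\rfloor$ and define
\begin{equation}\label{eq:S}
S_\gamma(x)=\begin{cases}
\gamma x-64j/\gamma,& x\in[64j/\gamma^2,\,64(j+1)/\gamma^2),\quad j=0,\dots,V,\\
\{\gamma x\},& x\in[64(V+1)/\gamma^2,\,1].
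\end{cases}
\end{equation}
Both $T_\gamma$ and $S_\gamma$ belong to $\cS(\beta)$ and satisfy the hypothesis of (3). For $S_\gamma$, this is checked in the appendix. The point $x=64y/\gamma$ lies in $[0,1)$, and it is $\gamma$-normal because $T_\gamma x=\{64y\}$. On the other hand, the digits of $y$ are at most $V$, so
\[
S_\gamma^nx=\frac{64}{\gamma}\,T_\gamma^ny\in[0,64/\gamma)\qquad(n\ge0).
\]
Hence $x$ is not generic for the acip of $S_\gamma$. The maps $T_\gamma$ and $S_\gamma$ are not equivalent to each other, so at least one of them is not equivalent to $T_\beta$. Thus (3) fails.
\end{proof}

\begin{rem}
If $\beta\ge1000$ is transcendental or Salem, we can take $m=1$, and $S_\beta$ itself is a counterexample. When $m>1$, the proof does not tell which of $T_{\beta^m}$ and $S_{\beta^m}$ is inequivalent to $T_\beta$. In particular, we have not decided whether $\beta$-normality and $\beta^2$-normality can coincide for a non-Pisot number $\beta$.
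\end{rem}

\section{Examples}

\begin{exam}
For $0\le t\le\lceil\beta\rceil/\beta-1$, consider the map
\[
x\mapsto\begin{cases}\{\beta x\},&x<\lfloor\beta\rfloor/\beta-t,\\ \beta(x-1)+1,&x\ge\lfloor\beta\rfloor/\beta-t.\end{cases}
\]
In \cite[Example 4.4]{AKK}, these maps are shown to be equivalent to $T_\beta$ for Pisot numbers $\beta\ge2$. The restriction arises because the density can vanish on an interval when $\beta<2$. In that range there are only two branches, so the acip is unique by Theorem~\ref{thm:LY}. Theorem~\ref{thm:pisot} therefore extends the equivalence to all Pisot numbers.
\end{exam}

\begin{exam}
Let $\beta<2$ be a Pisot number. The tent map $\beta\min\{x,1-x\}$ and the flipped map $|\beta x-1|$ have two branches each, so both are generic point equivalent to $T_\beta$. The tent map takes no value above $\beta/2$, so its density is not bounded away from zero.
\end{exam}

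\begin{exam}
Condition \eqref{eq:height} holds for $\gamma=\pi^m$ with $m\ge7$. By \eqref{eq:lead}, it also holds for $\gamma=(3/2)^m$ with $m\ge18$, and for $\gamma=2^{m/2}$ with odd $m\ge21$. Proposition~\ref{prop:salem} applies to the $m$-th power of Lehmer's number $1.17628\ldots$ for $m\ge43$. In each of these bases, doubling turns some non-normal number into a normal one, and $S_\gamma$ is not generic point equivalent to $T_\gamma$.
\end{exam}

\appendix
\section{The invariant density of $S_\gamma$}

Let $S=S_\gamma$ be the map \eqref{eq:S}. Its first $V+1$ branches have image $[0,64/\gamma)$, and their domains lie in $[0,22/\gamma)$. The remaining branches have image $[0,1)$, except possibly the first and the last of them.

Let $I$ be an open interval. If $I$ contains at most three endpoints of branches, then $S(I)$ contains an open interval of length at least $\gamma\lambda(I)/4$. This growth cannot continue indefinitely. So some $S^n(I)$ contains an interval with four such endpoints, and hence the interiors of three branch domains. At least one of these is not exceptional. Therefore
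\[
S^{n+1}(I)\supset(0,64/\gamma)\supset[22/\gamma,23/\gamma),\qquad S^{n+2}(I)\supset[0,1).
\]

Let $h$ be the density of an ergodic acip of $S$. By Theorem~\ref{thm:LY}, it has bounded variation. So it is bounded, and $h\ge c>0$ on some open interval $I$. With $n$ as above, invariance gives
\[
h(x)=\gamma^{-n-2}\sum_{S^{n+2}t=x}h(t)\ge c\gamma^{-n-2}
\]
for almost every $x\in[0,1]$, as required.

\end{document}
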